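\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\TT}{\mathtt{T}}
\newcommand{\Std}{\operatorname{Std}}
\newcommand{\nest}{\operatorname{nest}}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\RR}{\mathsf{R}}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\numberwithin{equation}{subsection}

\begin{document}

\title{Web Positivity for Two-Row Specht Modules, One Strand at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Heard and Kujawa proved that the standard basis of a two-row Specht module for the Hecke algebra expands unitriangularly in the web basis, with coefficients in $\Z_{\geq 0}[q]$. We give a short and elementary proof of their theorem. Positivity comes from a two-case recursion for passing a single strand under a non-crossing web.
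\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

A Specht module with two rows has one basis indexed by standard tableaux and another indexed by non-crossing matchings, or webs. For the symmetric group and the shape $(n,n)$, Russell--Tymoczko \cite{RT} gave a combinatorial proof that the two bases are related by a unitriangular matrix, recovering a result of Garsia--McLarnan \cite{GM}, and they conjectured that its entries are nonnegative. Rhoades \cite{Rhoades} proved the conjecture by uncrossing matchings with the Pl\"ucker relation. Im--Zhu \cite{IZ} and Hwang--Jang--Oh \cite{HJO} later described the entries combinatorially.

Heard--Kujawa \cite{HK} extended unitriangularity and positivity to the Hecke algebra and to all two-row shapes. Here a diagram is no longer determined by its underlying matching, since over- and under-crossings differ, and so the argument of Rhoades does not apply as it stands.

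\subsection{Main results}

We give a new proof of the main theorem of \cite{HK}. In the statement, $\{v_t\}$ is the standard basis of the Specht module $S^\lambda=z_\lambda\HH_d(q)$, the module $W^\lambda$ has the set of webs $\WW^\lambda$ as a basis, $\psi$ is the usual bijection from tableaux to webs, and $\preceq$ is the partial order of \cite{HK}, with least element $w_0$. All definitions are recalled below.

\begin{theorem*}[Heard--Kujawa]
Let $\lambda=(n+r,n)$ with $n,r\geq0$. There is a unique module isomorphism $\varphi\colon S^\lambda\to W^\lambda$ with $\varphi(z_\lambda)=w_0$, and for each $t\in\Std(\lambda^\TT)$,
\[
\varphi(v_t)=\psi(t^\TT)+\sum_{\substack{w\in\WW^\lambda\\ w\prec\psi(t^\TT)}}c_{w,t}\,w
\qquad\text{with } c_{w,t}\in\Z_{\geq0}[q].
\]
\end{theorem*}

The three assertions are Proposition~\ref{P:iso} and Theorems~\ref{T:triangular} and~\ref{T:positive}. The only results we quote are the Dipper--James bases of the permutation module and the Specht module, stated in Section~\ref{SS:Specht}.

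The main simplification concerns positivity. In \cite[Section 5.2]{HK} the whole of $\varphi(v_t)$ is drawn as a diagram with crossings, its bounded regions are classified, and their shapes and relative positions are followed as the crossings are resolved. We instead factor $v_t$ into runs $T_iT_{i+1}\cdots T_{m-1}$ and return to the web basis after each run. It is then enough to understand one strand passing under a non-crossing web, which takes a few lines (Proposition~\ref{P:strand}).

The other two parts also become shorter. Unitriangularity follows from one inequality for the number of edges crossing a cut, which replaces the case analysis and the lemmas from \cite{RT} used in \cite[Section 5.1]{HK}. The isomorphism is written down inside the permutation module, so we need neither Schur--Weyl duality nor the green-red web category of \cite[Section 4]{HK}.

Several ingredients come from earlier work. The identity \eqref{E:RII} is the second Reidemeister move for the Kauffman bracket \cite{Kauffman}, and the idea of using it to avoid closed loops in this problem is due to Heard--Kujawa. Avoiding loops also underlies Thurston's positivity theorem for commutative skein algebras \cite{Thurston}. A related quantum result, which we do not use, is the positivity of the skein algebra of a marked disk \cite[Theorem 6.2]{IK}. Proving unitriangularity by induction along the weak order follows \cite{RT,HK}, and our inductive step is a form of the lifting property of the Bruhat order \cite[Section 2.2]{BB}. Finally, the map from webs to words in Section~\ref{S:iso} is the classical graphical calculus, as in Frenkel--Khovanov \cite{FK}; see \cite{Chen} for a recent account.

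\subsection{Additional questions}

The proof gives a subtraction-free recursion for the polynomials $c_{w,t}$. Heard--Kujawa ask for a combinatorial description of these polynomials refining \cite{IZ,HJO}, and whether they are always palindromic. The recursion may be useful for these questions, but we do not address them here.

\section{Hecke Algebras and Specht Modules}

\subsection{Preliminaries}

Our conventions are those of \cite{HK}. We work over $\mathbb{Q}(q)$ and put $[2]_q=q+q^{-1}$, $\lambda=(n+r,n)$, and $d=2n+r$. The Hecke algebra $\HH_d(q)$ has generators $T_1,\dots,T_{d-1}$, which satisfy the braid relations and $(T_i-q)(T_i+q^{-1})=0$, and it has the usual basis $\{T_\tau\mid\tau\in S_d\}$. For $1\leq i\leq m\leq d$ set
\[
T_{i,m}=T_iT_{i+1}\cdots T_{m-1},\qquad\text{so that } T_{i,i}=1.
\]

The group $S_d$ acts on the right on the entries of tableaux, $s_i=(i,i+1)$, and $\TT$ denotes transposition. For $\mu\vdash d$, let $\Std(\mu)$ be the set of standard tableaux of shape $\mu$, let $t^\mu$ be the one filled in order along successive rows, and let $S_\mu$ be its row stabilizer. For any tableau $t$ of shape $\mu$, define $\tau_t\in S_d$ by $t=t^\mu.\tau_t$. The length $\ell(\tau_t)$ is the number of inversions in the row reading word of $t$.

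\subsection{Specht modules}\label{SS:Specht}

Put $t_0=t^{\lambda^\TT}$, define $\sigma_\lambda$ by $t^\lambda.\sigma_\lambda=t_0^\TT$, and let
\[
x_\lambda=\sum_{\tau\in S_\lambda}q^{\ell(\tau)}T_\tau,\qquad
y_{\lambda^\TT}=\sum_{\tau\in S_{\lambda^\TT}}(-q)^{-\ell(\tau)}T_\tau=\prod_{j=1}^n(1-q^{-1}T_{2j-1}),\qquad
z_\lambda=x_\lambda T_{\sigma_\lambda}y_{\lambda^\TT}.
\]
The Specht module $S^\lambda=z_\lambda\HH_d(q)$ is a submodule of the permutation module $M^\lambda=x_\lambda\HH_d(q)$. We use the following two facts from \cite[Lemma 3.2 and Theorem 5.6]{DJ}, where the parameter is our $q^2$ and the generators are our $qT_i$.

\begin{itemize}
\item[(M)] The elements $x_\lambda T_{\tau_s}$, for $s$ a row-standard tableau of shape $\lambda$, form a basis of $M^\lambda$. Write such an element as the word whose $k$th letter is $\LL$ if $k$ is in the first row of $s$, and is $\RR$ otherwise. Then $T_i$ acts on the letters in positions $i,i+1$ by
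\[
\LL\LL\mapsto q\,\LL\LL,\qquad \RR\RR\mapsto q\,\RR\RR,\qquad \LL\RR\mapsto\RR\LL,\qquad \RR\LL\mapsto\LL\RR+(q-q^{-1})\RR\LL.
\]
\item[(S)] The elements $v_t=z_\lambda T_{\tau_t}$, for $t\in\Std(\lambda^\TT)$, form a basis of $S^\lambda$, called the \emph{standard basis}.
\end{itemize}

\subsection{Factoring the standard basis}\label{SS:factor}

A tableau $t\in\Std(\lambda^\TT)$ is determined by the entries $b_1(t)<\dots<b_n(t)$ of its second column. An increasing sequence $(b_j)$ occurs in this way exactly when $2j\leq b_j\leq d$ for all $j$, and $b_j(t_0)=2j$.

Suppose that $i=b_j(t)$ and that $i+1$ lies in the first column of $t$. Then $t'=t.s_i$ is the standard tableau obtained by increasing $b_j$ by one. We call this a \emph{raising move} and write $t\xrightarrow{i}t'$. The first $j$ entries of the first column of $t$ are less than $i$, so $i+1$ lies in a lower row than $i$. Hence $\ell(\tau_ts_i)=\ell(\tau_t)+1$ and $v_{t'}=v_tT_i$.

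If $b_j(t)\leq b_j(t')$ for all $j$, then $t'$ can be reached from $t$ by raising moves: raise $b_n$ to its final value, then $b_{n-1}$, and so on. Starting from $t_0$, this shows that for every $t\in\Std(\lambda^\TT)$,
\begin{equation}\label{E:factor}
v_t=z_\lambda\,T_{2n,b_n}\cdots T_{4,b_2}\,T_{2,b_1},\qquad\text{where } b_j=b_j(t).
\end{equation}

\section{Webs}

\subsection{Webs and standard tableaux}

Place vertices $1,\dots,d$ in order along the bottom of a strip and $1',\dots,r'$ along the top. A \emph{web} of shape $\lambda$ is a non-crossing perfect matching of these vertices in which no two top vertices are joined. Its edges are $n$ \emph{arcs} $\langle a,b\rangle$, with $1\leq a<b\leq d$, and $r$ \emph{through-strings}. The right ends of the arcs are the \emph{R-vertices}, and the other bottom vertices are the \emph{L-vertices}. Let $\WW^\lambda$ be the set of webs.

A web is determined by its R-vertices $b_1<\dots<b_n$: working from left to right, each must be joined to the nearest unused L-vertex on its left. This procedure succeeds exactly when $b_j\geq2j$ for all $j$. So there is a bijection $t\mapsto w_t$ from $\Std(\lambda^\TT)$ to $\WW^\lambda$, where $w_t$ has R-vertices $b_1(t),\dots,b_n(t)$. In the notation of \cite{HK}, $w_t=\psi(t^\TT)$. The web $w_0=w_{t_0}$ has the arcs $\langle1,2\rangle,\dots,\langle2n-1,2n\rangle$.

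\subsection{The web module}

Let $W^\lambda$ be the vector space with basis $\WW^\lambda$. For $1\leq i<d$ define a linear operator $E_i$ on $W^\lambda$ by
\[
wE_i=\begin{cases}
-[2]_q\,w&\text{if $\langle i,i+1\rangle$ is an arc of $w$,}\\
0&\text{if $i$ and $i+1$ both lie on through-strings,}\\
w'&\text{otherwise,}
\end{cases}
\]
where $w'$ is the web obtained by replacing the edges $\{i,x\}$ and $\{i+1,y\}$ of $w$ with $\{i,i+1\}$ and $\{x,y\}$. In pictures, $E_i$ attaches a cup and a cap below $w$. The generator $T_i$ acts as $q+E_i$. That this is a module structure will follow from Proposition~\ref{P:iso}.

If $i$ is an R-vertex and $i+1$ is an L-vertex, then $E_i$ exchanges the types of these two vertices and changes no others. Therefore
\begin{equation}\label{E:raise}
t\xrightarrow{i}t'\quad\text{implies}\quad w_tE_i=w_{t'}.
\end{equation}

\subsection{A partial order on webs}

The nesting number $\nest(w)$ counts the pairs $(e,f)$ in which $e$ is an arc of $w$ and $f$ is either an arc enclosing $e$ or a through-string to the left of $e$. The order $\preceq$ of \cite{HK} is generated by the relations $w\prec w'$ for webs with $w'=wE_i$ for some $i$ and $\nest(w')>\nest(w)$.

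For $0\leq k\leq d$, let the \emph{height} $h_w(k)$ be the number of edges of $w$ with exactly one end in $\{1,\dots,k\}$. The height goes up by one at each L-vertex and down by one at each R-vertex, so
\[
h_{w_t}(k)=k-2\,\#\{j\mid b_j(t)\leq k\}.
\]
In particular, $h_w$ determines $w$. Write $u<w$ if $u\neq w$ and $h_u(k)\leq h_w(k)$ for all $k$.

\begin{lemma}\label{L:order}
If $u<w$, then $u\prec w$.
\end{lemma}

\begin{proof}
If $e$ is the arc with right end $b_j$, then the edges $f$ paired with $e$ in the nesting number are those counted by the height at $b_j$. Thus $\nest(w_t)=\sum_j(b_j(t)-2j)$, and \eqref{E:raise} shows that raising moves go up in the order $\preceq$. If $w_t<w_{t'}$, then $b_j(t)\leq b_j(t')$ for all $j$, so $t'$ is reached from $t$ by raising moves.
\end{proof}

\section{Webs in the Permutation Module}\label{S:iso}

\subsection{The isomorphism}

Put $\omega=\LL\RR-q^{-1}\RR\LL$. Define a linear map $\iota\colon W^\lambda\to M^\lambda$ by placing $\LL$ at the foot of each through-string, placing a copy of $\omega$ on the two ends of each arc, and expanding. For example, the web with the arc $\langle2,3\rangle$ and a through-string at $1$ is sent to $\LL\LL\RR-q^{-1}\LL\RR\LL$.

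\begin{prop}\label{P:iso}
The operators $T_i$ make $W^\lambda$ an $\HH_d(q)$-module, and $\iota$ is an isomorphism from $W^\lambda$ onto $S^\lambda$. Its inverse $\varphi$ is the unique homomorphism with $\varphi(z_\lambda)=w_0$.
\end{prop}

\begin{proof}
By (M), the element $T_i-q$ replaces the letters $XY$ in positions $i,i+1$ of a word by $\epsilon(XY)\,\omega$, where
\[
\epsilon(\LL\LL)=\epsilon(\RR\RR)=0,\qquad\epsilon(\LL\RR)=-q,\qquad\epsilon(\RR\LL)=1.
\]
We claim that $\iota(w)(T_i-q)=\iota(wE_i)$ for each web $w$. In the first two cases of the definition of $E_i$, this holds because $\epsilon(\omega)=-[2]_q$ and $\epsilon(\LL\LL)=0$. In the third case, planarity forces $w$ to have an arc $\langle i+1,y\rangle$ or an arc $\langle x,i\rangle$. For either letter $X$ we have
\[
\epsilon(X\LL)\,\RR-q^{-1}\epsilon(X\RR)\,\LL\;=\;X\;=\;\LL\,\epsilon(\RR X)-q^{-1}\RR\,\epsilon(\LL X).
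\]
Given an arc $\langle i+1,y\rangle$, the left equality says that applying $\epsilon$ in positions $i,i+1$ removes the copy of $\omega$ on that arc and moves the letter in position $i$ to position $y$. Given an arc $\langle x,i\rangle$, the right equality likewise moves the letter in position $i+1$ to position $x$. By planarity, the moved letter does not pass the other end of its own edge. Inserting $\omega$ in positions $i,i+1$ therefore gives $\iota(wE_i)$, as claimed.

So $\iota$ commutes with each $T_i$. The element $x_\lambda T_{\sigma_\lambda}$ is the word $(\LL\RR)^n\LL^r$, and multiplying it by $y_{\lambda^\TT}$ gives $z_\lambda=\omega^n\LL^r=\iota(w_0)$. Hence the image of $\iota$ contains $S^\lambda$. By (S), $\dim S^\lambda=|\Std(\lambda^\TT)|=\dim W^\lambda$, so $\iota$ is a bijection onto $S^\lambda$. In particular the Hecke relations hold on $W^\lambda$. Uniqueness holds because $z_\lambda$ generates $S^\lambda$.
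\end{proof}

\section{Main Results}

\subsection{Unitriangularity}

\begin{theorem}\label{T:triangular}
For each $t\in\Std(\lambda^\TT)$, the vector $\varphi(v_t)-w_t$ is a linear combination of webs $u<w_t$. All such webs satisfy $u\prec w_t$.
\end{theorem}

\begin{proof}
The last assertion is Lemma~\ref{L:order}. The first holds for $t_0$, so it is enough to show that it passes along a raising move $t\xrightarrow{i}t'$. Put $w=w_t$ and $w'=w_{t'}$. Their heights agree except at $i$, where
\[
h_w(i)=h_w(i-1)-1\qquad\text{and}\qquad h_{w'}(i)=h_{w'}(i-1)+1.
\]
Thus $w<w'$. We have $\varphi(v_{t'})=\varphi(v_t)(q+E_i)$, and $wE_i=w'$ by \eqref{E:raise}. It remains to show that if $u<w$ and $uE_i$ is a nonzero multiple of a web $u'$, then $u'<w'$.

Let $k\neq i$, and consider the cut separating $\{1,\dots,k\}$ from all other vertices. The vertices $i$ and $i+1$ are on the same side. So $\{i,i+1\}$ does not cross the cut, and if $\{x,y\}$ crosses it, then so does $\{i,x\}$ or $\{i+1,y\}$. Hence $E_i$ cannot increase the height at $k$, and
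\begin{equation}\label{E:cut}
h_{u'}(k)\leq h_u(k)\leq h_w(k)=h_{w'}(k)\qquad\text{for all }k\neq i.
\end{equation}
Also $h_{u'}(i)\leq h_{u'}(i-1)+1\leq h_{w'}(i)$. If $u'$ were equal to $w'$, then equality would hold throughout \eqref{E:cut}. This would give $h_u(i)\geq h_u(i-1)-1=h_w(i)$ and so $u=w$, a contradiction. Therefore $u'<w'$.
\end{proof}

\subsection{Positivity}

Call a vector \emph{positive} if it is a $\Z_{\geq0}[q]$-linear combination of webs; this includes the zero vector.

\begin{theorem}\label{T:positive}
For each $t\in\Std(\lambda^\TT)$, the vector $\varphi(v_t)$ is positive.
\end{theorem}

We first record how a strand passes a short arc. For $n\geq1$ and $1\leq j<d$, let $C_j\colon W^{(n-1+r,n-1)}\to W^{(n+r,n)}$ be the linear map, written on the right, that adds $2$ to the label of each bottom vertex $k\geq j$ and inserts the arc $\langle j,j+1\rangle$. It sends webs to webs. For $j\geq2$, the definitions give $C_jE_{j-1}=C_{j-1}$, $C_{j-1}E_j=C_j$, and $C_jE_j=-[2]_qC_j$. Hence
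\begin{equation}\label{E:RII}
C_jT_{j-1}T_j=C_j(q+E_{j-1})(q+E_j)=(q^2-q[2]_q+1)\,C_j+q\,C_{j-1}=q\,C_{j-1}.
\end{equation}
A generator that does not touch the new arc commutes with its insertion: $C_jT_k=T_kC_j$ for $k\leq j-2$, and $C_{j-1}T_k=T_{k-2}C_{j-1}$ for $k\geq j+1$. Together with \eqref{E:RII}, this gives
\begin{equation}\label{E:slide}
C_j\,T_{i,m}=q\,T_{i,m-2}\,C_{j-1}\qquad\text{whenever } i<j<m.
\end{equation}

\begin{prop}\label{P:strand}
Let $1\leq i\leq m\leq d$, and let $w$ be a web in which $i$ is not joined to any of $i+1,\dots,m$. Then $wT_{i,m}$ is positive.
\end{prop}

\begin{proof}
We use induction on $m-i$, for all shapes at once. If $m=i$ there is nothing to prove, so let $m>i$.

\emph{Case 1: some arc of $w$ has both ends in $\{i+1,\dots,m\}$.} A shortest such arc has the form $\langle j,j+1\rangle$ with $i<j<m$. Then $w=uC_j$ for a web $u$ in which $i$ is not joined to any of $i+1,\dots,m-2$. By \eqref{E:slide},
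\[
wT_{i,m}=q\,(uT_{i,m-2})\,C_{j-1},
\]
which is positive by induction.

\emph{Case 2: there is no such arc.} We have
\[
wT_{i,m}=q\,wT_{i+1,m}+(wE_i)\,T_{i+1,m}.
\]
In $w$ the vertex $i+1$ is not joined to any of $i+2,\dots,m$, so the first term is positive by induction. Since $\langle i,i+1\rangle$ is not an arc of $w$, the vector $wE_i$ is either zero or a web in which $i+1$ is joined to $i$. So the second term is positive by induction as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:positive}]
For $0\leq j\leq n$, let $P_j$ be the $\Z_{\geq0}[q]$-span of the webs containing the $j$ arcs $\langle1,2\rangle,\dots,\langle2j-1,2j\rangle$. Let $w$ be such a web, with $j\geq1$, and let $b_j=b_j(t)$. The vertex $2j$ is joined to $2j-1$, so $wT_{2j,b_j}$ is positive by Proposition~\ref{P:strand}. The generators in $T_{2j,b_j}$ do not touch the first $j-1$ arcs, so in fact $P_jT_{2j,b_j}\subseteq P_{j-1}$. Since $w_0\in P_n$, the factorization \eqref{E:factor} gives
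\[
\varphi(v_t)=w_0\,T_{2n,b_n}\cdots T_{4,b_2}\,T_{2,b_1}\in P_0.\qedhere
\]
\end{proof}

\section{Examples}

In this section $[b_1\cdots b_n]$ denotes the web with R-vertices $b_1,\dots,b_n$.

\subsection{Example I}

Let $\lambda=(3,3)$ and let $t$ have second column $4,5,6$. Then $\varphi(v_t)=[246]\,T_{4,5}T_{2,4}=(q[246]+[256])\,T_{2,4}$. Case~1 applies to the first web and Case~2 to the second:
\[
[246]\,T_{2,4}=q[346],\qquad [256]\,T_{2,4}=q^2[256]+q[246]+q[356]+[456].
\]
Thus $\varphi(v_t)=q[246]+q^2[346]+q^2[256]+q[356]+[456]$, in agreement with \cite[Section 6.1]{HK}.

\subsection{Example II}

Let $\lambda=(4,2)$ and let $t$ have second column $5,6$. Then $\varphi(v_t)=[24]\,T_{4,6}T_{2,5}=(q^2[24]+q[25]+[26])\,T_{2,5}$, and the recursion gives
\begin{align*}
[24]\,T_{2,5}&=q^2[34]+q[35],\\
{}[25]\,T_{2,5}&=q^2[24]+q[45],\\
{}[26]\,T_{2,5}&=q^3[26]+q^2[25]+q^2[36]+q[35]+q[46]+[56].
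\end{align*}
Therefore
\[
\varphi(v_t)=q^3[24]+q^4[34]+q^2[25]+(q^3+q)[35]+q^3[26]+q^2[36]+q^2[45]+q[46]+[56],
\]
which is the last column of the matrix in \cite[Section 6.3]{HK}.

\end{document}
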